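\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\bb}{\beta_1^{(2)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Virtual fibring of RFRS groups via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kielak proved that an infinite finitely generated virtually RFRS group virtually fibres exactly when its first $L^2$-Betti number is zero. We give a short elementary proof, in which the required skew-field is built directly from infinite periodic matrices. It uses neither the Atiyah conjecture nor the theory of Linnell and Hughes-free skew-fields.
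\end{abstract}

\maketitle

\section{Introduction}

One ingredient in the solution of Thurston's Virtually Fibred Conjecture is a criterion of Agol \cite{Ago08}. It produces fibred finite covers of $3$-manifolds whose fundamental groups are \emph{residually finite rationally solvable} (RFRS). In 2018 Kielak \cite{Kie20} found the group theory behind this criterion. Say that a group \emph{fibres} if it has an epimorphism to $\Z$ with finitely generated kernel.

\begin{mainthm}[Kielak]
For an infinite, finitely generated, virtually RFRS group $G$, the following are equivalent:
\begin{enumerate}
\item some subgroup of finite index in $G$ fibres;
\item the first $L^2$-Betti number $\bb(G)$ is zero.
\end{enumerate}
\end{mainthm}

Jaikin-Zapirain \cite{JZ21} and Fisher \cite{Fis24} extended Kielak's argument to other fields and to higher finiteness properties, which we do not treat. The simplest earlier proof that we know is that of Okun and Schreve \cite{OS24}.

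All of these proofs start from a skew-field containing $\Q G$ that is supplied by other work, such as Linnell's theorem and Schick's case of the Atiyah conjecture \cite{Lin93,Sch02}. They then show that its elements expand as Novikov series over subgroups of finite index. Okun and Schreve do this with Hughes's uniqueness theorem \cite{Hug70} and iterated Malcev--Neumann crossed products.

We work with the expansions from the outset, so there is no abstract skew-field to compare them with. The proof quotes only three general properties of $\bb$, listed in Theorem~\ref{l2}. Agol's criterion is deduced in Section~\ref{sec agol}.

\subsection*{The method}

The characters of the groups in a RFRS chain order $G$ lexicographically, and this order is right-invariant. We consider $G\times G$ matrices that are periodic under a subgroup of finite index and whose supports satisfy finitely many linear inequalities. Unitriangular matrices of this kind are inverted by the geometric series.

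Such a matrix can be reduced to the virtually abelian quotients of $G$ that come with the chain. Let $\F$ consist of the matrices whose reductions are eventually fractions over the group rings of these quotients. The key observation is that the leading entries of the rows of a non-zero $M\in\F$ form a permutation pattern. Indeed, they survive in a deep enough quotient, and for a fraction the claim follows from right-invariance of the order. So $M$ is a monomial matrix times a unitriangular one, and $\F$ is a skew-field.

Now consider the linear equations that define cocycles on $G$. A non-trivial solution over $\F$ makes the first Betti numbers along the chain grow linearly, and then $\bb(G)>0$. If there is none, the equations have a left inverse over $\F$. This inverse shows that the upper and lower level sets of a suitable height function on the Cayley graph are connected, which gives the fibring.

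\subsection*{The tools}

Several ideas are borrowed. The plan of doing linear algebra over a skew-field whose elements are series over subgroups of finite index is Kielak's \cite{Kie20}. Lexicographic orders, and their approximation by integral characters, were brought to this problem by Okun and Schreve \cite{OS24}, whose paper is the closest to this one. They credit Eizenbud and Lichtman \cite{EL87} with series that eventually meet each coset in a finite set. Comparison with amenable quotients is central to \cite{JZ21}.

Operators on series over a one-sided ordered group, and their monotone leading-term maps, come from Dubrovin \cite{Dub93} and Gr\"ater \cite{Gra20}. Series supported in cones are familiar in the commutative setting \cite{AK13}. Lemma~\ref{slab} and Proposition~\ref{connected} are versions of arguments of Bieri--Neumann--Strebel \cite{BNS87} and Sikorav \cite{Sik87}, and we prove them in full. What we believe to be new is the direct construction of $\F$ in Section~\ref{sec field}, which rests on Lemma~\ref{tame}.

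\section{Preliminaries}

Throughout, $G$ is a finitely generated group with a finite generating set $S=S^{-1}$ not containing $1$. Its Cayley graph has edges $\{x,xs\}$ and path metric $d$, and $G$ acts on it from the left. A subset of $G$ is \emph{connected} if it spans a connected subgraph.

\subsection{$L^2$-Betti numbers}

We write $b_1$ for the first rational Betti number.

\begin{thm}\label{l2}
\leavevmode
\begin{enumerate}
\item If $H\le G$ has finite index, then $\bb(H)=[G:H]\,\bb(G)$ \textup{\cite[Theorem 6.54(6)]{Luc02}}.
\item If $G$ fibres, then $\bb(G)=0$ \textup{\cite[Theorem 7.2(5)]{Luc02}}.
\item If $G_0\ge G_1\ge\cdots$ are normal subgroups of finite index in $G$ with trivial intersection, then \textup{\cite[Theorem 1.1]{LO11}}
\[
\limsup_{n\to\infty}\frac{b_1(G_n)}{[G:G_n]}\le\bb(G).
\]
\end{enumerate}
\end{thm}

Part (3) is the easy half of L\"uck's approximation theorem. None of the three statements involves the RFRS condition.

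\subsection{Cocycles}

A \emph{cocycle} with values in a left $\Q G$-module $V$ is a map $c\colon G\to V$ with $c(gh)=c(g)+gc(h)$. Every relation $s_1\cdots s_k=1$ among the generators gives the identity $\sum_i s_1\cdots s_{i-1}c(s_i)=0$. After collecting terms, it reads
\begin{equation}\label{fox}
\sum_{s\in S}a_s\,c(s)=0,
\end{equation}
with coefficients $a_s\in\Z G$ that do not depend on $V$. We call these the \emph{cocycle equations}; there may be infinitely many. Restriction to $S$ identifies the cocycles with the solutions of this system in $V^S$.

\subsection{Heights}

\begin{dfn}[Height]
Let $H\le G$ have finite index. An \emph{$H$-height} is a function $w\colon G\to\Z$ with $w(ax)=w(a)+w(x)$ for all $a\in H$ and $x\in G$.
\end{dfn}

An $H$-height restricts to a homomorphism on $H$. Conversely, every homomorphism $\psi\colon H\to\Z$ extends to one: put $w(a\tau)=\psi(a)$, where $\tau$ runs over a transversal containing $1$. Heights are Lipschitz, because $w(xs)-w(x)$ depends only on $s$ and $Hx$.

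\begin{lem}\label{slab}
Let $w$ be an $H$-height that takes different values at adjacent vertices. If the sets $\{w\ge\kappa\}$ and $\{w\le\kappa\}$ are connected for all $\kappa\in\Z$, then the kernel of $w|_H$ is finitely generated.
\end{lem}

\begin{proof}
There are finitely many $H$-orbits of pairs $(y,z)$ with $d(y,z)\le2$. So there is a $C$ such that every such pair is joined by a path of length at most $C$ in $\{w\ge\min(w(y),w(z))\}$, and by another in $\{w\le\max(w(y),w(z))\}$. Let $D$ bound the variation of $w$ over distances at most $C+1$.

We claim that the slab $\{|w|\le D\}$ is connected. Take a path with both ends in the slab, and a vertex $x$ on it where $|w|$ is largest. Suppose that $x$ is outside the slab; by symmetry, say $w(x)<-D$. The two neighbours of $x$ on the path are strictly higher than $x$. Bypass $x$ by joining them with a path of the first kind. Every new vertex $x'$ satisfies $w(x)<w(x')\le w(x)+D<0$, so $|w(x')|<|w(x)|$. After finitely many such steps the path lies in the slab.

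The kernel of $w|_H$ acts freely and with finitely many orbits on this non-empty, connected, locally finite graph. Hence it is finitely generated.
\end{proof}

\section{RFRS groups}\label{sec rfrs}

\subsection{A lexicographic order}

\begin{dfn}[RFRS]
The group $G$ is \emph{RFRS} if it has a chain $G=G_0\ge G_1\ge\cdots$ of normal subgroups of finite index, with trivial intersection, such that $G_{n+1}$ contains
\[
K_n=\ker\big(G_n\to H_1(G_n;\Q)\big)\qquad\text{for every }n.
\]
\end{dfn}

From here up to and including Theorem~\ref{approx}, $G$ is non-trivial and RFRS, and such a chain is fixed. The subgroup $K_n$ is the common kernel of the homomorphisms $G_n\to\Z$. Thus the $K_n$ are normal in $G$, decrease with $n$, and intersect trivially. In particular, for every $C$,
\begin{equation}\label{separate}
\text{if $n$ is large, then $0<d(x,y)\le C$ implies $K_nx\ne K_ny$.}
\end{equation}
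The group $Q_n=G/K_n$ contains the free abelian group $A_n=G_n/K_n$ with index $[G:G_n]$.

If $K_0$ were equal to $G$, then by induction so would be every $G_n$. Hence there is a non-zero homomorphism $\phi\colon G\to\Z$. Fix one, and fix $t\in S$ with $\phi(t)>0$.

For each $n$, choose finitely many $G_n$-heights whose restrictions generate $\Hom(G_n,\Z)$, and say that they have \emph{level} $n$. List them all by increasing level as $h_1,h_2,\dots$, arranging that $h_1=\phi$. Let $h_1,\dots,h_{r_n}$ be those of level at most $n$; each of these is a $G_n$-height. Write $x<y$ if the sequence $(h_i(x))_i$ lexicographically precedes $(h_i(y))_i$.

\begin{lem}\label{order}
The heights $h_1,\dots,h_{r_n}$ all agree at $x$ and $y$ if and only if $K_nx=K_ny$. The relation $<$ is a right-invariant total order on $G$, and it induces one on every $Q_n$.
\end{lem}

\begin{proof}
Let $y=gx$ with $g\ne1$, and let $k$ be least such that $g\notin K_k$. Then $g\in G_k$ by the RFRS condition, so $h_i(y)-h_i(x)=h_i(g)$ for $i\le r_k$. These numbers vanish at the levels below $k$, and do not all vanish at level $k$. So the first difference occurs at level $k$, and its sign depends only on $g=yx^{-1}$. All the assertions follow.
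\end{proof}

\subsection{Tame sets}

For an integer $L\ge1$, define
\[
w_1=h_1,\qquad w_i=Lw_{i-1}+h_i,\qquad \delta_i(x,y)=w_i(y)-w_i(x).
\]
We leave the dependence on $L$ out of the notation. Quantities defined with a second integer $L'$ carry a prime.

\begin{dfn}[Tame set]
A set $X\subseteq G\times G$ is \emph{$(m,L)$-tame with constant $C$}, where $C\ge0$ is an integer, if the inequalities
\[
\delta_i\ge-C\quad(i<m)\qquad\text{and}\qquad\delta_m\ge d-C
\]
hold on $X$. It is \emph{tame} if this is so for some $m$, $L$ and $C$.
\end{dfn}

Since heights are Lipschitz, a set on which $d$ is bounded is $(m,L)$-tame for all $m$ and $L$.

\begin{lem}\label{tame}
\leavevmode
\begin{enumerate}
\item If $X$ is $(m,L)$-tame and $m'\ge m$, then $X$ is $(m',L')$-tame for all large $L'$. If the original constant is $0$, so is the new one.
\item If $X$ is tame and $x<y$ for all $(x,y)\in X$, then $X$ is $(m,L)$-tame with constant $0$ for some $m$ and $L$.
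\end{enumerate}
\end{lem}

\begin{proof}
For $L'\ge L$ and $i>1$ we have
\begin{equation}\label{recursion}
\delta_i'-\delta_i=L(\delta'_{i-1}-\delta_{i-1})+(L'-L)\,\delta'_{i-1}.
\end{equation}

(1) By \eqref{recursion} and induction, $\delta_i'-\delta_i$ is a linear combination of $\delta_1,\dots,\delta_{i-1}$ with non-negative coefficients. So $X$ is $(m,L')$-tame with some constant $C'$, which is $0$ if the original one is. If $L'-1$ is a Lipschitz constant for $h_{m+1}$, then on $X$
\[
\delta'_{m+1}\ge L'(d-C')-(L'-1)d=d-L'C'.
\]
Repeat this step until $m'$ is reached.

(2) Let $X$ be $(m,L)$-tame with constant $C$. For $(x,y)\in X$, let $j$ be the first index with $h_j(x)\ne h_j(y)$. If $j>m$, then $\delta_m(x,y)=0$, and so $d(x,y)\le C$. By \eqref{separate} and Lemma~\ref{order}, it follows that $j$ is bounded on $X$. Using (1) to change $m$, $L$ and $C$, we may assume that $j<m$ on all of $X$.

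Put $L'=L+C+1$. At a pair in $X$ we have $\delta_i'=\delta_i=0$ for $i<j$, and $\delta'_j=\delta_j\ge1$. Now \eqref{recursion} and induction give
\[
\delta_i'\ge\delta_i+C+1\ge1\qquad\text{for }j<i\le m.
\]
In particular $\delta'_m\ge d$. So $X$ is $(m,L')$-tame with constant $0$.
\end{proof}

\section{A skew-field of matrices}\label{sec field}

\subsection{Tame matrices}

Let $M=(M_{xy})_{x,y\in G}$ be a matrix with rational entries. Call it \emph{$(m,L)$-tame} if its support $\{(x,y)\mid M_{xy}\ne0\}$ is. In that case
\begin{equation}\label{finite}
\text{for all $x$ and $\kappa$, only finitely many $y$ have $M_{xy}\ne0$ and $w_m(y)\le\kappa$.}
\end{equation}
Since also $\delta_m\ge-C$ on the support, each entry of a product of $(m,L)$-tame matrices is a sum with finitely many non-zero terms. The $\delta_i$ are additive and $d$ satisfies the triangle inequality, so the product is again $(m,L)$-tame, and the constants add. Thus the $(m,L)$-tame matrices form a ring.

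Call $M$ \emph{$G_n$-periodic} if $M_{ax,ay}=M_{xy}$ for all $a\in G_n$. Let $R_n$ be the set of $G_n$-periodic matrices that are $(r_n,L)$-tame for some $L$. By Lemma~\ref{tame}(1), these sets form an increasing sequence of rings. Their union $R$ consists of all tame matrices that are periodic under some $G_n$. We embed $\Q G$ in $R_0$ by sending $p$ to the matrix $(p(x^{-1}y))_{x,y}$, whose row $x$ is $xp$.

\begin{lem}\label{geometric}
If $U\in R$ is supported on pairs $(x,y)$ with $x<y$, then $1-U$ is invertible in $R$.
\end{lem}

\begin{proof}
By Lemma~\ref{tame}(2), $U$ is $(m,L)$-tame with constant $0$ for some $m$ and $L$. The same is then true of every power $U^k$, and $\delta_m\ge k$ on the support of $U^k$. So $\sum_{k\ge0}U^k$ is a finite sum in each entry. It is tame and periodic, and it inverts $1-U$.
\end{proof}

Let $M\in R_n$, and write $\bar x$ for the coset $K_nx\in Q_n$. The \emph{reduction} of $M$ modulo $K_n$ is the $Q_n\times Q_n$ matrix
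\[
\overline M_{\bar x\bar y}=\sum_{z\in\bar y}M_{xz}.
\]
The sum is finite by \eqref{finite}, since $w_{r_n}$ is constant on $\bar y$. By periodicity it does not depend on the representative $x$. Rearranging finite sums shows that reduction respects addition and matrix multiplication. On $\Q G$ it is the natural map to $\Q Q_n$, whose elements we view as matrices in the same way.

\subsection{Leading entries}

\begin{lem}\label{leading}
Let $M\in R$. If row $x$ of $M$ is non-zero, then its support has a least element $\ell(x)$. For all large $n$, the following hold for all such $x$:
\begin{enumerate}
\item $\ell(ax)=a\ell(x)$ for every $a\in G_n$;
\item $\overline{\ell(x)}$ is the least element of the support of row $\bar x$ of $\overline M$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any $n$ with $M\in R_n$. On the support of row $x$, minimise $h_1$, then $h_2$, and so on up to $h_{r_n}$. This is possible because $w_i$ is bounded below on the support, and $h_i-w_i$ is constant once $h_1,\dots,h_{i-1}$ are fixed. What remains is the part $Y_n(x)$ of the support that lies in the lowest coset of $K_n$ that the support meets. This set is finite by \eqref{finite}, and $\ell(x)$ is its least element.

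An element $a\in G_n$ shifts each of $h_1,\dots,h_{r_n}$ by a constant, so $Y_n(ax)=aY_n(x)$. Hence, for a fixed $n$, the sets $Y_n(x)$ have bounded diameter. They shrink as $n$ grows, so \eqref{separate} shows that for large $n$ we have $Y_n(x)=\{\ell(x)\}$ for all $x$. Both assertions follow.
\end{proof}

For non-zero $q\in\Q Q_n$, define $\sigma_q\colon Q_n\to Q_n$ by $\sigma_q(y)=\min(y\cdot\supp q)$.

\begin{lem}\label{ore}
Let $q\in\Q Q_n$ be non-zero.
\begin{enumerate}
\item The map $\sigma_q$ is strictly increasing. If $v$ is a possibly infinite formal sum of elements of $Q_n$ whose support has least element $y$, then the support of $vq$ has least element $\sigma_q(y)$. In particular, $\Q Q_n$ has no zero-divisors.
\item \textup{(Ore condition.)} For every $p\in\Q Q_n$ there are $p',q'\in\Q Q_n$ with $q'\ne0$ and $pq'=qp'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y<y'$, and write $\sigma_q(y')=y'g$ with $g\in\supp q$. Right-invariance gives $\sigma_q(y)\le yg<y'g$. Consequently $\sigma_q(y)$ occurs exactly once in the expansion of $vq$, and all other terms are larger.

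(2) The ring $\Q Q_n$ is a free right module of finite rank over the commutative domain $\Q A_n$. Left multiplication by $q$ is an injective endomorphism of this module, so its determinant $q'\in\Q A_n$ is non-zero. By Cramer's rule, $pq'$ lies in its image.
\end{proof}

\subsection{Inverting fractions}

\begin{dfn}[The ring $\F$]
Let $\F$ be the set of $M\in R$ with the following property: for every large $n$, the reduction of $M$ modulo $K_n$ satisfies $\overline Mq=p$ for some $p,q\in\Q Q_n$ with $q\ne0$.
\end{dfn}

\begin{thm}\label{field}
The set $\F$ is a skew-field containing $\Q G$.
\end{thm}

\begin{proof}
Clearly $\Q G\subseteq\F$. By Lemma~\ref{ore}, finitely many denominators $q$ have a non-zero common right multiple, so $\F$ is closed under addition. If $\overline{M_i}\,q_i=p_i$ for $i=1,2$, choose $p'$ and $q'\ne0$ with $p_2q'=q_1p'$. Then $\overline{M_1M_2}\,q_2q'=p_1p'$. Thus $\F$ is a ring.

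Let $M\in\F$ be non-zero. Take $n$ so large that Lemma~\ref{leading} applies and $\overline Mq=p$ with $q\ne0$. Some row of $M$ is non-zero, so Lemmas~\ref{leading}(2) and~\ref{ore}(1) give $p\ne0$. Then every row of the matrix $p$ is non-zero, and hence so is every row of $M$. Comparing the least elements in row $\bar x$ of $\overline Mq$ and of $p$, we obtain
\[
\sigma_q\big(\overline{\ell(x)}\big)=\sigma_p(\bar x)\qquad\text{for all }x\in G.
\]

Suppose that $\ell(x)=\ell(x')$. As $\sigma_p$ is injective, $x'=ax$ for some $a\in K_n$. Then $\ell(x)=\ell(ax)=a\ell(x)$, and so $a=1$. Thus $\ell\colon G\to G$ is injective. It is also $G_n$-equivariant, and there are finitely many $G_n$-orbits, so $\ell$ is a bijection.

Let $P$ be the matrix that agrees with $M$ at the positions $(x,\ell(x))$ and vanishes elsewhere. It has exactly one non-zero entry in each row and each column. Both $P$ and $P^{-1}$ are periodic, with $d$ bounded on their supports, so both lie in $R$. Row $\ell(x)$ of $P^{-1}M$ is row $x$ of $M$ divided by its leading entry. Hence $P^{-1}M=1-U$ with $U$ as in Lemma~\ref{geometric}, and $M$ is invertible in $R$.

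Finally, for all large $n$ we have $M^{-1}\in R_n$ and $\overline{M^{-1}}\,p=q$, where $p\ne0$ as shown above. So $M^{-1}\in\F$.
\end{proof}

\section{The main results}

\begin{prop}\label{growth}
If there is a non-zero cocycle $c\colon G\to\F$ with $c(t)=0$, then $b_1(G_n)>[G:G_n]$ for all large $n$.
\end{prop}

\begin{proof}
Let $n$ be large and put $N=[G:G_n]$. Choose a common denominator $q\ne0$ such that $u(s)=\overline{c(s)}\,q$ lies in $\Q Q_n$ for all $s\in S$. These elements satisfy the cocycle equations, so they define a cocycle $u\colon G\to\Q Q_n$ with $u(t)=0$. It is non-zero, because some $c(s)$ is invertible in $R_n$.

The cocycle $u'(g)=\bar g-1$ has $u'(t)\ne0$, since $\phi(t)\ne0$. As $\Q Q_n$ has no zero-divisors, $u$ and $u'$ generate a free right $\Q Q_n$-module of rank $2$ consisting of cocycles. Over $\Q A_n$ this module is free of rank $2N$.

In a basis of the right $\Q A_n$-module $\Q Q_n$, the cocycle equations become a linear system in $|S|N$ unknowns over the commutative domain $\Q A_n$. We have just shown that its rank is at most $|S|N-2N$. Apply the augmentation $\Q A_n\to\Q$ to its coefficients. Vanishing minors still vanish, so the rank does not increase. The new system consists of the cocycle equations for the module
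\[
\Q Q_n\otimes_{\Q A_n}\Q=\Q[G/G_n].
\]
So the cocycles with values in $\Q[G/G_n]$ form a space of dimension at least $2N$. The coboundaries form a space of dimension $N-1$. By Shapiro's lemma,
\[
b_1(G_n)=\dim H^1(G;\Q[G/G_n])\ge N+1.\qedhere
\]
\end{proof}

\begin{prop}\label{connected}
Suppose that $b_1(G_n)\le[G:G_n]$ for infinitely many $n$. Then for all large $m$, and all $L$ large in terms of $m$, the function $w=w_m$ takes different values at adjacent vertices, and every set $\{w\ge\kappa\}$ is connected.
\end{prop}

\begin{proof}
Consider the rows $(a_s)_{s\ne t}$ of coefficients of the cocycle equations \eqref{fox}, with the entry $a_t$ omitted. By Proposition~\ref{growth}, no non-zero column vector over $\F$ is annihilated by all of them. Since $\F$ is a skew-field, they span the left vector space $\F^{S\smallsetminus\{t\}}$. So finitely many of them form a matrix $J$ over $\Z G$ such that $BJ=I$ for some matrix $B$ over $\F$.

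By Lemma~\ref{tame}, for $m$ and $L$ as in the statement, the finitely many entries of $B$ are $(m,L)$-tame, and the set $\{(x,y)\mid d(x,y)=1,\ x<y\}$ is $(m,L)$-tame with constant $0$. The latter shows that $w$ takes different values at adjacent vertices. It also shows that $w(xt)>w(x)$ for all $x$, because $\phi(t)>0$ gives $x<xt$.

Let $V$ be the space of functions $G\to\Q$ that vanish wherever $w$ is large enough. By \eqref{finite}, the formula $(Mf)(x)=\sum_yM_{xy}f(y)$ makes $V$ a left module over the ring of $(m,L)$-tame matrices. An element $g\in G$ acts by $(gf)(x)=f(xg)$, and this action of $G$ is defined on all of $\Q^G$.

Let $Y$ be a component of $\{w\ge\kappa\}$. Define $f\in\Q^G$ by setting $f(x)=1$ if $xt^k\in Y$ for all large $k$, and $f(x)=0$ otherwise. Then $tf=f$. Since $w$ increases along the ray $(xt^k)_{k\ge0}$, the restriction of $f$ to $\{w\ge\kappa\}$ is the indicator function of $Y$. As $w$ is Lipschitz, it follows that $sf-f\in V$ for every $s\in S$.

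The map $g\mapsto gf-f$ is a cocycle that vanishes at $t$. So the column $v=(sf-f)_{s\ne t}$, whose entries lie in $V$, satisfies $Jv=0$. Therefore $v=BJv=0$. Hence $f$ is constant, and $Y$ is all of $\{w\ge\kappa\}$.
\end{proof}

\begin{thm}\label{approx}
Let $G$ be a finitely generated RFRS group with chain $(G_n)$, and let $\phi\colon G\to\Z$ be non-zero. Suppose that $b_1(G_n)\le[G:G_n]$ for infinitely many $n$. Then, for some $n$, the restriction $\phi|_{G_n}$ is a limit of positive multiples of non-zero homomorphisms $G_n\to\Z$ with finitely generated kernels. In particular, $G_n$ fibres.
\end{thm}

\begin{proof}
The data $-\phi$, $t^{-1}$ and $(-h_i)_i$ also meet the requirements of Section~\ref{sec rfrs}, and using them replaces $w_m$ by $-w_m$. Apply Proposition~\ref{connected} to both sets of data, with $m=r_n$ for one large $n$. For all large $L$, the $G_n$-height $w_m$ then satisfies the hypotheses of Lemma~\ref{slab}. So $\psi_L=w_m|_{G_n}$ has finitely generated kernel. As $L\to\infty$,
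\[
L^{1-m}\psi_L=\sum_{i=1}^mL^{1-i}h_i|_{G_n}\longrightarrow\phi|_{G_n}\ne0.
\]
In particular, $\psi_L$ has infinite cyclic image for large $L$.
\end{proof}

\begin{thm}[Kielak]\label{main}
For an infinite, finitely generated, virtually RFRS group $G$, the following are equivalent:
\begin{enumerate}
\item some subgroup of finite index in $G$ fibres;
\item the first $L^2$-Betti number $\bb(G)$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) follows from Theorem~\ref{l2}(1) and (2).

Conversely, suppose that $\bb(G)=0$. By Theorem~\ref{l2}(1) we may pass to a subgroup of finite index, and so assume that $G$ is RFRS. Being non-trivial, it has a non-zero homomorphism to $\Z$. By Theorem~\ref{l2}(3), $b_1(G_n)\le[G:G_n]$ for all large $n$. Theorem~\ref{approx} now shows that some $G_n$ fibres.
\end{proof}

\section{Agol's theorem}\label{sec agol}

Since $\phi$ is arbitrary in Theorem~\ref{approx}, we also recover the $3$-dimensional criterion.

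\begin{thm}[Agol \cite{Ago08}]
Let $W$ be a compact, connected, orientable, irreducible $3$-manifold with $\chi(W)=0$ and RFRS fundamental group. For every non-zero $\phi\in H^1(W;\Z)$ there is a finite cover of $W$ on which the pullback of $\phi$ is a limit of positive multiples of fibred classes.
\end{thm}

\begin{proof}
The group $G=\pi_1(W)$ is infinite, since $\phi\ne0$. For such manifolds $\bb(G)=-\chi(W)$, by Lott and L\"uck \cite[Theorem 0.1]{LL95} together with geometrisation. So $\bb(G)=0$, and Theorem~\ref{approx} applies by Theorem~\ref{l2}(3). The cover corresponding to $G_n$ is irreducible, and $G_n$ is torsion-free by Lemma~\ref{order}. By Stallings's theorem \cite{Sta62}, every epimorphism $G_n\to\Z$ with finitely generated kernel is therefore induced by a fibration of this cover over the circle.
\end{proof}

\end{document}
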